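# Formation time of a persistent current from an arbitrary array of quantum vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a stirred toroidal Bose-Einstein condensate form a persistent current about eleven times faster with thermal noise than without it [S. J. Rooney *et al.*, Phys. Rev. A **88**, 063620 (2013)]. We treat the formation process analytically within stochastic point-vortex theory, for any number and arrangement of vortices of either sign. We prove that the probability that free vortices remain decays exponentially, at a rate bounded below by an explicit expression in the mutual friction coefficient and the vortex self-energy. The bound is optimal, and for a ring we identify the exact late-time rate. Noise also gives a bound on the mean formation time that holds for every initial state. For the trap of the experiment, the theory gives both observed time scales with no fitted parameters. It attributes their ratio to a change in friction, not to Brownian motion of the vortices.

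## I. INTRODUCTION

A superfluid in a ring can circulate for as long as the sample survives, but stirring does not usually produce this state directly. It first produces a disordered array of vortices. The current is established only when the last of them has annihilated, left through the outer edge, or been captured by the central hole [1–3]. The duration of this process sets the preparation time of the current and provides a test of theories of dissipation.

Rooney, Neely, Anderson and Bradley [1] simulated one such experiment with the stochastic projected Gross-Pitaevskii equation (SPGPE). The free vortices disappeared in about 3 s, consistent with observation. With the noise removed, the resulting damped Gross-Pitaevskii equation (dGPE) needed about 25 s. These findings concern one stirring sequence and two barrier heights, and each stochastic trajectory took about 50 days to compute. They do not show what determines either time, or whether other vortex configurations could last much longer.

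In this article we answer these questions for the point-vortex reduction of the two equations. Although the vortex motion can be chaotic, friction expands phase-space volume at a rate to which, in a uniform condensate, the interactions between separated vortices contribute nothing. We use this to obtain an optimal lower bound on the formation rate, a bound on the mean formation time for all initial states, and the exact rate in a ring. The results allow for inhomogeneous density, position-dependent friction, annihilation, and changes of winding number.

## II. POINT-VORTEX THEORY

### A. Background

In an oblate condensate, well-separated vortices obey point-vortex equations with a dimensionless mutual friction coefficient $\alpha$. For the dGPE with damping rate $\gamma$, one has $\alpha\simeq\gamma\Lambda$, where $\Lambda$ is the logarithm of the ratio of system size to core size [4]. Scattering of thermal excitations gives a much larger friction [5]. Mehdi *et al.* [6] derived this friction, with its associated Brownian motion, from the energy-damping terms of the SPGPE. Krause and Bradley [7] recently included the phonon contribution. The resulting stochastic point-vortex model describes experiments on vortex relaxation [8].

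Lifetimes are known analytically for a single vortex [5], while the decay of many vortices has been studied by simulation and fitted rate equations [3,9]. For the related gradient flow of screw dislocations, Hudson and Morandotti [10] bounded the time to the first collision when one defect starts near a wall or near a partner.

Our starting point is the superharmonicity of the vortex self-energy [11]. As in Earnshaw's theorem, this excludes stable vortex equilibria, a fact used by Serfaty [12] in Ginzburg-Landau theory. The link between expansion and escape from a single unstable point is also classical [13]. Our contribution is to turn the static property into sharp statements about the complete many-vortex decay.

### B. Equations of motion

The condensate has column density $\rho(\mathbf r)$ on a planar region with $g$ holes. A vortex is *free* while it lies in a smoothly bounded subregion $D$ of the same topology. We take $\rho$ and $\alpha(\mathbf r)$ to be smooth and positive on $\bar D$. Initially there are $N$ free vortices with charges $q_i=\pm1$. We call the set of free vortices, together with the winding numbers $W$ around the holes, a *sector*.

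In each sector the energy is $2\pi\hbar H$, where

$$
H=H_W+\sum_i\big[U(\mathbf r_i)+q_i\Phi_W(\mathbf r_i)\big]+\sum_{i<j}q_iq_jG(\mathbf r_i,\mathbf r_j).\tag{1}
$$

Here $H_W$ is a constant and $U$ is the self-energy, including images. The functions $\Phi_W$ and $G$ are the stream functions of the particle current due to the persistent flow and to a unit vortex. These flows are irrotational away from the cores, so

$$
\mathcal D\Phi_W=0,\qquad \mathcal D_{\mathbf r}G(\mathbf r,\mathbf r')=0\quad(\mathbf r\ne\mathbf r'),\qquad \mathcal D\equiv\nabla\cdot\rho^{-1}\nabla .\tag{2}
$$

For like-signed pairs we smooth the core by replacing $G$ with $F(G)$. The function $F$ is smooth, concave, equal to its argument below a large threshold, and eventually constant. Then $\mathcal DF(G)=F''|\nabla G|^2/\rho\le0$.

With $\Theta=k_BT/2\pi\hbar$ and $\eta=\Theta\alpha/\rho$, the Itô equations of motion are

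$$
d\mathbf r_i=\Big(\mathbf b_i+\frac{\Theta\nabla\alpha_i}{\rho_i}\Big)dt+\sqrt{2\eta_i}\,d\mathbf w_i,\qquad
\mathbf b_i=\frac{q_i\nabla_iH\times\hat{\mathbf z}-\alpha_i\nabla_iH}{\rho_i},\tag{3}
$$

where the $\mathbf w_i$ are independent planar Wiener processes. For uniform $\rho$ and $\alpha$ this is the equation of Refs. [6,7]. Otherwise it is the local-density extension that preserves the Gibbs weight. Its generator is

$$
\mathcal L=\sum_i\big(\mathbf b_i\cdot\nabla_i+\Theta\rho_i^{-1}\nabla_i\cdot\alpha_i\nabla_i\big).
$$

The noiseless theory is obtained by setting $\Theta=0$.

Opposite vortices annihilate when their separation reaches a core size $\delta>0$. A vortex that reaches $\partial D$ is removed, and if it enters a hole its charge is added to that winding number. Only finitely many sectors can be reached, and $H$ is smooth and bounded in each.

Let $n(t)$ be the number of free vortices. The *formation time* $\tau$ is the first time at which $n=0$. We also use the sum of the vortex lifetimes,

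$$
S=\int_0^\infty n(t)\,dt\ge\tau .
$$

Let $\tilde H_t$ be the change in $H$ up to time $t$, excluding the jumps at removals. It satisfies $\tilde H_t\ge-\mathcal E$ for a finite constant $\mathcal E$. The choice $\mathcal E=N(\max H-\min H)$ works for all initial positions. If removals never raise the energy, one may take $\mathcal E=H(0)-\min H$.

### C. Phase-space expansion

The Hamiltonian part of Eq. (3) preserves the measure $d\mathcal M=\prod_i\rho_i\,d^2r_i$. The expansion rate $J$ of this measure and the dissipation rate $Q$ are

$$
J=\sum_i\frac{\nabla_i\cdot(\rho_i\mathbf b_i)}{\rho_i}=-\sum_i\frac{\nabla_i\cdot(\alpha_i\nabla_iH)}{\rho_i},\qquad
Q=\sum_i\frac{\alpha_i}{\rho_i}|\nabla_iH|^2 .
$$

Applying the generator to $H$ gives

$$
\mathcal LH=-Q-\Theta J.\tag{4}
$$

The central quantity of our analysis is the local rate

$$
\Gamma(\mathbf r)=-\alpha\,\nabla\cdot\big(\rho^{-1}\nabla U\big),\qquad \Gamma_0=\min_{\bar D}\Gamma .\tag{5}
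$$

We assume $\Gamma_0>0$. Section IV shows that this holds for every uniform condensate and for the trap of Ref. [1]. Inhomogeneity enters through

$$
c=\max_{\bar D}\frac{\alpha}{\rho}|\nabla\ln(\alpha\rho)|^2,\qquad \epsilon=\frac{c\Theta}{4\Gamma_0},\qquad \Gamma_T=(1-\sqrt\epsilon)^2\,\Gamma_0 ,
$$

and we assume $\epsilon<1$. In a uniform system, $c=0$ and $\Gamma_T=\Gamma_0$ at every temperature.

The product rule gives

$$
J=-\sum_i\alpha_i\mathcal D_iH-\sum_i\frac{\alpha_i}{\rho_i}\nabla_i\ln(\alpha_i\rho_i)\cdot\nabla_iH .
$$

By Eq. (2) and the concavity of $F$, the first sum is at least $\sum_i\Gamma(\mathbf r_i)$. Applying the Cauchy-Schwarz inequality to the second gives

$$
J\ge n\Gamma_0-\sqrt{cnQ}.\tag{6}
$$

With $Z=\int J\,dt$ and $I=\int Q\,dt$, a second application gives

$$
Z\ge\Gamma_0S-\sqrt{cSI}.\tag{7}
$$

This also holds when the three integrals are stopped at a finite time.

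## III. RESULTS

### A. Formation rate

**Theorem 1.** (a) *For $T>0$ and every initial state,*

$$
\big\langle e^{\Gamma_TS}\big\rangle\le e^{\mathcal E/\Theta},\qquad\text{and hence}\qquad
\Pr[n(t)\ge j]\le e^{\mathcal E/\Theta-j\Gamma_Tt}.\tag{8}
$$

(b) *For $T=0$ and initial positions with a bounded probability density, $\langle e^{\Gamma'S}\rangle<\infty$ for every $\Gamma'<\Gamma_0$. Hence $\Pr[n(t)\ge j]\le Ce^{-j\Gamma't}$.*

A persistent current, possibly of zero winding, therefore forms with probability one. The guaranteed rate does not depend on the number of vortices, their signs, or the winding numbers.

*Proof of (a).* Put $\theta=1-\sqrt\epsilon$. Equation (4) gives

$$
e^{-\theta H/\Theta}\mathcal Le^{\theta H/\Theta}=-\theta\big[J+(1-\theta)Q/\Theta\big].
$$

We insert Eq. (6) and minimize over $Q\ge0$. The bracket is then at least

$$
n\Gamma_0-\frac{cn\Theta}{4\sqrt\epsilon}=n\Gamma_0(1-\sqrt\epsilon).
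$$

When $c=0$, the same conclusion follows directly from Eq. (6). Thus

$$
\exp\Big(\theta\tilde H_t/\Theta+\Gamma_T\int_0^tn\,dt'\Big)
$$

is a supermartingale with initial value 1. It is continuous at removals, because $\tilde H$ omits the jumps. Using $\tilde H_t\ge-\mathcal E$ and letting $t\to\infty$ proves the first inequality. Since $n$ never increases, $n(t)\ge j$ implies $S\ge jt$, and Markov's inequality gives the second. ∎

*Proof of (b).* Now $I\le\mathcal E$. For any $\Gamma''<\Gamma_0$, Eq. (7) therefore gives $Z\ge\Gamma''S-C$. Within a sector the flow multiplies $d\mathcal M$ by $e^Z$. The sector has finite measure, so the configurations that never leave it form a null set.

Every other configuration is specified by its exit time $t_1$ and its exit point on the boundary of the sector. Let $Z_1$ be the expansion accumulated before exit. Liouville's formula gives

$$
e^{Z_1}d\mathcal M=|\mathbf b\cdot\hat{\mathbf n}|\,dt_1\,d\Sigma ,
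$$

where $d\Sigma$ is the correspondingly weighted surface element. The boundary consists of finitely many smooth faces, on which one vortex touches $\partial D$ or one pair is at distance $\delta$. The drift is bounded on these faces.

Let $f\ge0$ be any function of the state just after the removal, and let $\nu>0$. Integrating over $t_1$ and over the coordinates of the removed vortices, we find

$$
\int e^{Z_1-\nu t_1}f\,d\mathcal M\le\frac{C'}{\nu}\sum_{s'}\int_{s'}f\,d\mathcal M ,
$$

where $s'$ runs over the possible next sectors. In particular, null sets of the next sector are reached only from null sets.

Iterating through at most $N$ removals, and using the bound on the initial density, gives $\langle e^{Z-\nu\tau}\rangle<\infty$. Since $\tau\le S$, it follows that $\langle e^{(\Gamma''-\nu)S}\rangle<\infty$. We may take $\Gamma''-\nu$ arbitrarily close to $\Gamma_0$. ∎

### B. Mean formation time

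The prefactor in Eq. (8) allows a delay proportional to $1/T$ before the decay begins. We now show that the delay is at most logarithmic in $1/T$.

To define the constants, embed $\bar D$ in a flat torus. Extend $\rho$ and $\alpha$ smoothly and positively to the torus, and extend each sector's $H$ smoothly to all positions. Let $B$ bound $|\mathbf b_i|$, and let $d\ge\Gamma_0$ bound $|\rho_i^{-1}\nabla_i\cdot(\rho_i\mathbf b_i)|$, in all reachable sectors. With $\eta_-=\min\eta$, define the time step

$$
\Delta=\big[2N(B^2/\eta_-+2d)\big]^{-1}.
$$

Let $p_t$ be the transition density, relative to $\rho\,d^2r$, of one vortex with $\mathbf b=0$. Put $M=\int\rho\,d^2r$ over the torus and $a=M\max p_\Delta$. The standard heat-kernel estimate [14] gives $a\le C(1+1/\Theta\Delta)$. Finally, define

$$
\ell=1+\ln\frac{5(g+2)a}{\Gamma_0\Delta}.\tag{9}
$$

At fixed friction, $\ell\le3\ln(1/T)+O(1)$ as $T\to0$. Its growth with $N$ is also logarithmic.

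**Theorem 2.** *For $T>0$ and every initial state,*

$$
\langle\tau\rangle\le\frac{2}{\Gamma_0}\left[(1+\ln N)\,\ell+\frac{c\,\mathcal E}{(1-\epsilon)\Gamma_0}\right].\tag{10}
$$

The last term vanishes in a uniform system, and it stays bounded as $T\to0$ in general.

*Proof.* The main step is to show that any state with $n\le N$ vortices satisfies

$$
\langle Z\rangle\le n\ell+\tfrac14\Gamma_0\langle S\rangle .\tag{11}
$$

The idea is that noise prevents the distribution from being arbitrarily concentrated, which limits how far it can expand.

*(i) Prescribed removals.* Let removed vortices continue to diffuse on the torus with $\mathbf b=0$, without affecting the others. Divide a finite time interval into steps of length $\Delta$. A *schedule* $\chi$ records, for each vortex, the number $j_i$ of complete steps that it survives. It also records which of the $g+2$ types of removal the vortex undergoes: one of the $g+1$ boundary components, or annihilation. A schedule therefore fixes the sector at the start of each step.

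For each $\chi$, define a reference diffusion with no removals. Its drift $\mathbf b^\chi$ is zero during the first step. During each later step it is the drift of the sector assigned to the start of that step. Let $Z_\chi$ be the time integral of its expansion rate.

The adjoint of $\mathcal L+J$ with respect to $d\mathcal M$ annihilates constants. Evolution weighted by $e^{Z_\chi}$ therefore preserves $d\mathcal M$, whose total mass is $M^n$. After the first step the density is at most $(a/M)^n$, so

$$
\langle e^{Z_\chi}\rangle_{\rm ref}\le a^n .
$$

*(ii) Comparison with the true motion.* Put $\mathbf e_i=(\mathbf b_i-\mathbf b_i^\chi)/\sqrt{2\eta_i}$ and

$$
Y_\chi=\exp\Big(-\int\mathbf e\cdot d\mathbf w-\tfrac12\int|\mathbf e|^2dt\Big).
$$

By Girsanov's theorem, $\langle Y_\chi e^{Z_\chi}\rangle\le a^n$ under the true dynamics. We restrict this average to trajectories whose actual schedule is $\chi$. We then multiply by

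$$
\pi(\chi)=\prod_i\frac{(1-e^{-x})e^{-xj_i}}{g+2},\qquad x=\frac{\Gamma_0\Delta}{4}\le\frac1{16},
$$

and sum over $\chi$. Since $\sum_\chi\pi(\chi)\le1$, Jensen's inequality gives

$$
\langle Z_\chi\rangle\le n\ln a-\langle\ln\pi(\chi)\rangle+\tfrac12\Big\langle\int|\mathbf e|^2dt\Big\rangle ,
$$

where $\chi$ is now the actual schedule. The stochastic integral has zero mean, because $\mathbf b^\chi$ uses only the sector at the start of the current step.

The true and reference drifts differ only in the first step and in steps that contain a removal. There are at most $n+1\le2n$ such steps. In them, $|\mathbf e|^2/2\le NB^2/\eta_-$, and the expansion rates differ by at most $2Nd$. Our choice of $\Delta$ thus gives

$$
|Z-Z_\chi|+\tfrac12\int|\mathbf e|^2dt\le n .
$$

In addition, $(1-e^{-x})^{-1}\le1+1/x\le5/(\Gamma_0\Delta)$ and $\sum_ij_i\Delta\le S$. Therefore

$$
-\ln\pi\le n\ln\frac{5(g+2)}{\Gamma_0\Delta}+\tfrac14\Gamma_0S .
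$$

Combining these estimates proves Eq. (11) on a finite interval. We can let the interval grow without limit, since $|Z|\le dS$ and $\langle S\rangle<\infty$ by Theorem 1.

*(iii) Total lifetime.* Equation (7) implies both

$$
Z\ge\tfrac34\Gamma_0S-cI/\Gamma_0\qquad\text{and}\qquad Z\ge-cI/4\Gamma_0 .
$$

The first inequality and Eq. (11) give

$$
\langle S\rangle\le\frac2{\Gamma_0}\Big(n\ell+\frac{c\langle I\rangle}{\Gamma_0}\Big).\tag{12}
$$

Equation (4) gives $\langle I\rangle+\Theta\langle Z\rangle\le\mathcal E$. With the second inequality, this yields $\langle I\rangle\le\mathcal E/(1-\epsilon)$.

*(iv) Summation.* Let $t_j$ be the mean time spent with exactly $j$ vortices, and put $A_n=\sum_{j\le n}jt_j$. Apply Eq. (12) from the first time at which at most $n$ vortices remain. The dissipation after that time is at most the total, so

$$
A_n\le\frac2{\Gamma_0}\Big[n\ell+\frac{c\,\mathcal E}{(1-\epsilon)\Gamma_0}\Big].
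$$

Summation by parts gives

$$
\langle\tau\rangle=\sum_{j=1}^Nt_j=\frac{A_N}{N}+\sum_{n<N}\frac{A_n}{n(n+1)} .
$$

The coefficients of the $A_n$ sum to 1. When multiplied by $n$, they sum to $\sum_{n\le N}1/n\le1+\ln N$. This proves Eq. (10). ∎

### C. Exact rate in a ring

Suppose that $D$ is an annulus and that $\rho$, $\alpha$, $U$ and $\Phi_W$ depend only on the radius. In a one-vortex sector $s$, the radial motion is autonomous, with generator

$$
\mathcal L_s=\frac{\Theta}{r\rho}\,e^{H/\Theta}\,\partial_r\, r\alpha\,e^{-H/\Theta}\,\partial_r .
$$

Let $\lambda_s$ be the lowest Dirichlet eigenvalue of $-\mathcal L_s$. Let $\lambda$ be the smallest $\lambda_s$ among the one-vortex sectors that are visited with positive probability.

**Theorem 3.** *If $T>0$ and $\lambda\le2\Gamma_T$, there are positive constants $C_1,C_2$ such that*

$$
C_1e^{-\lambda t}\le\Pr(\tau>t)\le C_2e^{-\lambda t}\qquad(t\ge0).\tag{13}
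$$

*Each one-vortex sector has at most one radius $r_s$ at which the vortex is at rest. If $r_s$ lies inside $D$, then at fixed $\alpha$,*

$$
\lim_{T\to0}\lambda_s=\Gamma(r_s).\tag{14}
$$

*If there is no such radius in $\bar D$, then $\lambda_s\to\infty$.*

Under this condition, the late-time rate of the many-vortex problem is exactly the eigenvalue of an ordinary differential equation.

*Proof.* Let $\tau'$ be the first time at which $n\le1$. Since $S\ge2\tau'$, Theorem 1 gives $\langle e^{\lambda\tau'}\rangle<\infty$. The eigenfunction expansion of $\mathcal L_s$ bounds the probability of surviving a further time $t$ by $Ce^{-\lambda t}$. Hence

$$
\Pr(\tau>t)\le Ce^{-\lambda t}\langle e^{\lambda\tau'}\rangle .
$$

For the lower bound, the minimizing sector is entered with positive probability. From radius $r$ in that sector, the survival probability is at least $e^{-\lambda t}f(r)/\max f$, where $f>0$ is the lowest eigenfunction. This proves Eq. (13).

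At a radius where $H'=0$, Eqs. (2) and (5) give $-\alpha H''/\rho=\Gamma>0$. Every stationary radius is thus a nondegenerate maximum, and there can be at most one.

Substituting $f=e^{H/2\Theta}\varphi$ in the Rayleigh quotient and integrating by parts, we obtain

$$
\lambda_s=\min_\varphi\frac{\displaystyle\int\Big[\eta\varphi'^2+\Big(\frac{\alpha H'^2}{4\Theta\rho}+\frac J2\Big)\varphi^2\Big]\rho r\,dr}{\displaystyle\int\varphi^2\rho r\,dr}.
$$

If $H'$ has no zero, the potential diverges uniformly as $\Theta\to0$. Otherwise it has a single nondegenerate well, and the lowest eigenvalue converges to that of the harmonic approximation [15]. The harmonic operator is

$$
-\eta\,\partial_r^2+\frac{\Gamma^2(r-r_s)^2}{4\eta}+\frac\Gamma2 ,
$$

with $\eta$ and $\Gamma$ evaluated at $r_s$. Its lowest eigenvalue is $\Gamma/2+\Gamma/2=\Gamma(r_s)$. ∎

Without noise, a vortex near $r_s$ obeys $\dot r\simeq\Gamma(r_s)(r-r_s)$. An initial distribution with positive continuous density at $r_s$ then survives with probability of order $e^{-\Gamma(r_s)t}$. Weak Brownian motion therefore leaves the rate unchanged. Its role is to remove the exceptional initial states that would otherwise never decay.

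## IV. DISCUSSION

### A. Point-vortex theory

#### 1. Uniform condensates

For constant $\rho$ and $\alpha$, the self-energy is $U=\hbar\rho\mathcal R/2m$ up to a constant. Here $\mathcal R$ is the regular part, on the diagonal, of the hydrodynamic Green function with singularity $-\ln|\mathbf r-\mathbf r'|$.

A classical identity [11] states that $\nabla^2\mathcal R=-4\pi K$, where $K$ is the reduced Bergman kernel on the diagonal. Explicitly, $K(z)$ is the supremum of $|f(z)|^2/\int|f|^2d^2r$ over derivatives $f$ of single-valued analytic functions on the condensate. Choosing $f=1$ gives

$$
\Gamma=\frac{2\pi\alpha\hbar}{m}K\ \ge\ \frac{2\pi\alpha\hbar}{mA}\tag{15}
$$

for a condensate of area $A$, whatever its shape or number of holes.

For an annulus $R_1<r<R_2$, put $L=\ln(R_2/R_1)$ and $y=\ln(r/\sqrt{R_1R_2})$. The Fourier expansion of the Green function gives $\mathcal R={\rm const}-\sum_{j\ge1}\cosh(2jy)/(j\sinh jL)$. Therefore

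$$
\Gamma(r)=\frac{2\alpha\hbar}{mr^2}\sum_{j\ge1}\frac{j\cosh2jy}{\sinh jL}.\tag{16}
$$

For a thin ring of width $w$, this gives $\Gamma_0\simeq\pi^2\alpha\hbar/2mw^2$, independent of the circumference.

#### 2. Optimality

In a uniform disc of radius $R$, a noiseless vortex obeys $\dot r=\alpha\hbar r/[m(R^2-r^2)]$. The area of the surviving initial positions decays at the rate $2\alpha\hbar/mR^2$. This equals $\Gamma_0$ and also saturates Eq. (15).

In a uniform ring with $W=0$, the stationary radius is $\sqrt{R_1R_2}$, and $\Gamma(r_s)/\Gamma_0\to1$ as the ring becomes thin. By Theorem 3, the rate in Theorem 1 cannot be improved for rings by any constant factor.

A vortex placed at $r_s$ has mean exit time $[1+o(1)]\ln(1/T)/2\Gamma(r_s)$ as $T\to0$ [13]. The logarithmic temperature dependence in Theorem 2 is therefore also optimal.

#### 3. Limitations

The theorems concern Eq. (3), not the three-dimensional field equation. Sound, vortex bending and nucleation of new vortices are excluded, and $\alpha$ is an input. We do not predict which winding number a given stir selects. The constants in Eq. (10) are too large for a numerical comparison with experiment, and we do not know whether its product of logarithms can be replaced by a sum.

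### B. Experimental features and analysis

The following numbers are estimates from closed-form expressions. They are separate from the theorems and involve no simulation.

#### 1. The harmonic-Gaussian trap

In the Thomas-Fermi regime, $U\simeq\hbar\Lambda\rho/2m$ to logarithmic accuracy [16]. The column density is $\rho\propto(\mu-V)^{3/2}$, where $V$ is the potential in the midplane. For constant $\Lambda$, Eq. (5) becomes

$$
\Gamma=\frac{3\alpha\hbar\Lambda}{4m}\left[\frac{\nabla^2V}{\mu-V}+\frac{|\nabla V|^2}{(\mu-V)^2}\right].\tag{17}
$$

For parameter set (a) of Ref. [1], in units of $\hbar\bar\omega$, we have $\mu=34$, $k_BT=114$ and

$$
V=4.06\,r^2/\sigma_0^2+58\,e^{-r^2/\sigma_0^2},\qquad\sigma_0=16.3\ \mu{\rm m}.
$$

At the density maximum, $\rho\approx185\ \mu{\rm m}^{-2}$ and the healing length is $\xi\approx0.58\ \mu$m. The ring has half-width $17\ \mu$m, so $\Lambda\approx3.4$.

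We take $D$ to be the detection region of Ref. [1], $22.9\ \mu{\rm m}<r<34.4\ \mu$m, and treat $\alpha$ as constant. Equation (17) then gives:

| $r$ ($\mu$m) | 22.9 | 26.5 | 29.8 | 34.4 |
|---|---|---|---|---|
| $\Gamma/\alpha$ (s$^{-1}$) | 21 | 16 | 15 | 18 |

Thus $\Gamma_0\approx15\alpha\ {\rm s}^{-1}$. The higher barrier of parameter set (b) changes this by about 1%.

We also find $\epsilon\approx0.002$, so $\Gamma_T\approx0.9\Gamma_0$ and $\Gamma<2\Gamma_T$ throughout $D$. The stationarity condition $(\Lambda/2)\,r\rho'/\rho=qW$ has a solution in $D$ for $-5\lesssim qW\lesssim2$. The diffusion length $\sqrt{\eta/\Gamma}\approx0.9\ \mu$m is much smaller than the width of $D$. The experiment therefore lies in the regime of Eqs. (13) and (14).

#### 2. The two time scales

For the dGPE, $\alpha\simeq\gamma\Lambda\approx2.7\times10^{-3}$, and so

$$
\Gamma_0^{-1}\approx25\ {\rm s}.
$$

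The simulated formation time is also about 25 s [1]. The closeness is partly fortuitous, since $\Lambda$ is uncertain by a term of order one and $\Gamma_0^{-1}$ is only a decay time.

For the thermal gas we use the friction coefficient of Ref. [6],

$$
\alpha=2a_s^2\rho N_{\rm cut}\,e^{X}K_0(X),\qquad X=l_z^2/4\xi^2 .
$$

Here $a_s=5.3$ nm, $N_{\rm cut}$ is the Bose occupation at the energy cutoff, and $K_0$ is a modified Bessel function. Matching the rms thickness of the condensate gives $l_z\approx2\ \mu$m. We obtain $\alpha\approx0.014$ for the cutoff of Ref. [1], and $\alpha\approx0.021$ for the cutoff $2\mu$ used in Ref. [6]. Hence

$$
\Gamma_0^{-1}\approx3\text{–}5\ {\rm s}.
$$

The experiment settles in about 4.5 s [1]. This estimate ignores its additional cooling stage.

By Eq. (14), weak Brownian motion cannot change the rate by a factor of eleven. Within this theory, the ratio found in Ref. [1] instead implies an effective friction $\alpha\approx0.03$ in the SPGPE. This is comparable with the values above and with their 40% upward revision in Ref. [7]. Those simulations omit energy damping, so the natural source of this friction is scattering from the modes that the noise populates below the cutoff [5]. We have not calculated that contribution.

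## V. CONCLUSIONS

We have shown that, in damped point-vortex theory, the formation of a persistent current is controlled by the single function $\Gamma=-\alpha\nabla\cdot(\rho^{-1}\nabla U)$. Its minimum sets an optimal lower bound on the formation rate for any number of vortices of either sign. In a ring, its value at the stationary radius gives the weak-noise rate. With noise, the mean formation time is bounded for all initial states and grows at most logarithmically as the noise is reduced.

The two formation times found by simulation in Ref. [1] correspond to one geometric factor and two values of the friction. Equations (16) and (17) give that factor for other traps directly from their shape.
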